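\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{Thm}{Theorem}
\renewcommand{\theThm}{\Alph{Thm}}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Gauss}{{}_2F_1}

\begin{document}
\title[Exact ranges of convexity and starlikeness]
{The exact ranges of convexity and starlikeness of shifted hypergeometric functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all positive parameters $a\le b$ and $c$ for which
$f(z)=z\,\Gauss(a,b;c;z)$ is convex in the unit disk, together with the order of
convexity. The answer consists of algebraic inequalities and one transcendental
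threshold in $c$. The admissible values of $c$ need not form an interval, and for
$a<1$, $b>2$ convexity cannot be read off at $z=\pm1$. The same method decides
starlikeness for all positive parameters, and univalence outside the set $a<c$,
$c+1<b\le c+2-a$. The main point is that the quantities governing convexity and
starlikeness change direction at most once on the upper half of the unit circle.
\end{abstract}
\maketitle

\section{Introduction and main results}

The Gaussian hypergeometric function is defined on $\D=\{z:|z|<1\}$ by
$$
F(z)=\Gauss(a,b;c;z)=\sum_{n=0}^\infty\frac{(a)_n(b)_n}{(c)_n\,n!}z^n,
\qquad (a)_n=\frac{\Gamma(a+n)}{\Gamma(a)},
$$
and it continues analytically to $\Lambda=\C\setminus[1,+\infty)$. Our reference
for its standard properties is \cite[Ch.~15]{DLMF}. We consider positive
parameters. By symmetry we may, and always do, assume
$$
0<a\le b,\qquad c>0 .
$$
For the shifted function $f(z)=zF(z)$ we write
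$$
P(z)=\frac{zf'(z)}{f(z)},\qquad \Psi(z)=1+\frac{zf''(z)}{f'(z)} .
$$
When these functions are analytic in $\D$, the numbers $\sigma(f)=\inf_\D\Re P$
and $\kappa(f)=\inf_\D\Re\Psi$ are the \emph{orders of starlikeness and
convexity}. The function $f$ is starlike exactly when $\sigma(f)\ge0$, and convex
exactly when $\kappa(f)\ge0$. The following question underlies a long series of
papers, among them those of Merkes and Scott \cite{MS}, Ruscheweyh and Singh
\cite{RSi}, Ponnusamy and Vuorinen \cite{PV}, and H\"ast\"o, Ponnusamy and
Vuorinen \cite{HPV}.

\begin{prob}\label{prob}
For which parameters is $f$ convex, starlike or univalent in $\D$?
\end{prob}

The main known result on starlikeness is due to K\"ustner.

\begin{Thm}[\cite{K02}, {\cite[Thm.~1]{K07}}]\label{thmA}
If $b\le c$, then $\sigma(f)=P(-1)$.
\end{Thm}

Much less is known about convexity. K\"ustner \cite{K07} treated cases with
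$a=1$, $b=1$ or $c=2$, in which $f'$ is again a Gaussian hypergeometric function.
To state what is known beyond these, we introduce notation which is kept
throughout:
\begin{gather*}
\delta=a+b-c,\qquad m=(a-1)(b-1),\qquad c_*=2-m=1+a+b-ab,\\
Q=(c-1)(c-2)-(a-1)(a-2)-(b-1)(b-2).
\end{gather*}

\begin{Thm}[Wang \cite{W21}]\label{thmB}
Let $a<1$ and $b\le c$. If $b<1$ and $c\ge c_*$, then $f$ is convex and
$\kappa(f)=\Psi(-1)$. If $b>1$ and $c<\min\{a+b,c_*\}$, then
$\kappa(f)=Q/(2\delta)$. If $a+b\le c<c_*$, then $\kappa(f)=-\infty$.
\end{Thm}

The formula $\kappa(f)=\Psi(-1)$ was also stated in \cite{W22} for a bounded set
of parameters with $a>1$; that proof was later found to be flawed, see
\cite[\S3]{SWW}. Sugawa, Wang and Wu \cite{SWW} proved the stronger property of
universal convexity in two subregions of $\{a\le1,\ b\le2\}$. They also found the
optimal sector containing $f(\D)$ for $0<\delta<1$, under the hypothesis that $f$
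is convex, and they pointed out how hard that hypothesis is to verify.

Our main theorem answers the convexity part of Problem~\ref{prob}. It involves the
condition
\begin{equation}\label{C}
Q\ge0\quad\text{if } c<a+b,\qquad\qquad c\ge c_*\quad\text{if } c\ge a+b .
\end{equation}

\begin{thm}\label{thm:convex}
Let $0<a\le b$ and $c>0$.
\begin{enumerate}
\item[(I)] Suppose that $b\le1$ or $a\ge1$. The equation $f'(-1)=f''(-1)$, in the
unknown $c$, has a largest positive root $\gamma(a,b)$. The function $f$ is convex
if and only if $c\ge\gamma(a,b)$ and \eqref{C} holds.
\item[(II)] Suppose that $a<1<b\le2$. Then $f$ is convex if and only if
$$
c\ge\begin{cases}1+a+b-ab&(ab\le1),\\[2pt]
\frac32+\sqrt{(a-\frac32)^2+(b-\frac32)^2-\frac14}&(ab>1).\end{cases}
$$
\item[(III)] Suppose that $a<1$ and $b>2$. The system
\begin{equation}\label{tangent}
\Re\Psi(e^{i\theta})=0,\qquad \Im\big[e^{i\theta}\Psi'(e^{i\theta})\big]=0
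\end{equation}
has exactly one solution $(c,\theta)$ with $c>\max\{b,c_*\}$ and $0<\theta<\pi$.
If $\gamma(a,b)$ denotes its first coordinate, then $f$ is convex if and only if
$c\ge\gamma(a,b)$.
\end{enumerate}
\end{thm}

For example, if $a>1$ and $ab=2$, then $f$ is convex precisely for $c\ge5-a-b$.
In case (I) the admissible $c$ may form two disjoint intervals, and there are
convex functions with $c<a$. These facts are checked in Remark~\ref{rem:ex}.

Theorem~\ref{thm:convex} rests on a computation of $\kappa(f)$. The proof will
show that every convex $f$ other than $z/(1-z)$ satisfies
\begin{equation}\label{H}
b<c\qquad\text{or}\qquad c<a\le b\le1 .
\end{equation}
Define functions $p$ and $\psi$ of $x\in[-1,1)$ by
$$
p(\cos\theta)=\Re P(e^{i\theta}),\qquad \psi(\cos\theta)=\Re\Psi(e^{i\theta}).
$$
We shall see that
\begin{equation}\label{minus}
\Psi(-1)=\frac{5-a-b-c}2+\frac{c-2-m}{2P(-1)}
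\end{equation}
and
\begin{equation}\label{plus}
\psi(1^-)=\begin{cases}Q/(2\delta)&(\delta>0),\\
-\infty&(\delta\le0,\ c<c_*),\\
(2-a)(2-b)/2&(c=c_*).\end{cases}
\end{equation}

\begin{thm}\label{thm:order}
Assume \eqref{H}, and assume that $f'>0$ on $[-1,0]$ (this is automatic if
$a\le1$ and $b<c$). Then $f'$ has no zeros in $\overline\D\setminus\{1\}$, and the
following hold.
\begin{enumerate}
\item[(i)] If $m\ge0$ and $c\ge c_*$, then $\kappa(f)=\Psi(-1)$.
\item[(ii)] If $m\ge0$ and $c<c_*$, then $\kappa(f)=\min\{\Psi(-1),\psi(1^-)\}$.
\item[(iii)] If $m<0$ and $c\le c_*$, then $\kappa(f)=\psi(1^-)$.
\item[(iv)] If $m<0$ and $c>c_*$, then $\psi$ has at most one critical point
$x_*$ in $(-1,1)$. We have $\kappa(f)=\psi(x_*)$ if it exists, and
$\kappa(f)=\Psi(-1)$ otherwise.
\end{enumerate}
\end{thm}

For $a<1$ and $b<c$, parts (i) and (iii) are due to Wang \cite{W21}. The same
method settles starlikeness.

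\begin{thm}\label{thm:star}
Let $0<a\le b$ and $c>0$.
\begin{enumerate}
\item[(I)] If $c\le a$ or $c\ge b$, then $f$ is starlike if and only if
$\delta\le2$ and $f'\ge0$ on $[-1,0]$.
\item[(II)] If $a<c<b\le c+1$, then $f$ is starlike if and only if $\delta>1$ and
$2(c-a)(b-c)\le(\delta-1)(2-\delta)$.
\item[(III)] Let $a<c<b-1$. If $b\ge2$, then $f$ is not starlike. If $b<2$, then
$p$ has at most one critical point $x_*$ in $(-1,1)$, and $f$ is starlike unless
$x_*$ exists and $p(x_*)<0$.
\end{enumerate}
\end{thm}

For fixed $a,b$, the condition on $f'$ in (I) describes a half-line of values of
$c$ (Lemma~\ref{lem:real}). K\"ustner's paper \cite{K07} covers several ranges
besides that of Theorem~\ref{thmA}, and we claim no novelty for the starlikeness
criteria with $b\le c+1$. The additional arguments concern $b>c+1$.

\begin{thm}\label{thm:univ}
If $c\le a$ or $c\ge b$, then $f$ is univalent in $\D$ if and only if it is
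starlike. If $a<c<b\le c+1$, then $f$ is univalent in $\D$ if and only if
$\delta\le2$.
\end{thm}

Univalence always requires $\delta\le2$. Thus the only part of Problem~\ref{prob}
which we leave open is univalence in the set $a<c$, $c+1<b\le c+2-a$.

The papers \cite{K02,K07,W21,SWW} work with integral representations by positive
measures. We represent $P$ and $\Psi$ by signed measures and allow poles. The
densities come from a Wronskian on the cut, a device found in the work of Runckel
\cite{Run}, Belevitch \cite{Bel}, Dyachenko and Karp \cite{DK}, and Sugawa and
Wang \cite{SW}. They change sign at most once. The variation diminishing principle
(see \cite{Kar}) then carries this information from the cut to the unit circle.

\section{Some lemmas}

Put $L(z)=c-2+mz$, so that $L(1)=c-c_*$. The hypergeometric equation gives
\begin{equation}\label{fpp}
f'=F+zF',\qquad (1-z)f''=abF+[2-c+(a+b-1)z]F',
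\end{equation}
and hence, as in \cite{W21},
$$
\Psi(z)=\frac{3-c+(a+b-2)z}{1-z}+\frac{L(z)}{(1-z)P(z)} .
$$
Since $\Re[1/(1-z)]=1/2$ on the unit circle, we obtain
\begin{equation}\label{circle}
\Re\Psi(z)=\frac{5-a-b-c}2+\Re\frac{L(z)}{(1-z)P(z)}\qquad(|z|=1,\ z\ne1),
\end{equation}
which contains \eqref{minus}. We shall also use Euler's transformation
\begin{equation}\label{euler}
F(z)=(1-z)^{-\delta}G(z),\qquad G(z)=\Gauss(c-a,c-b;c;z).
\end{equation}

\begin{lem}\label{lem:one}
As $z\to1$ in $\Lambda$, the function $F$ is asymptotic to a positive multiple of
$(1-z)^{-\delta}$, $\log\frac1{1-z}$ or $1$, according as $\delta>0$, $\delta=0$
or $\delta<0$. The same holds for $F'$ and $f'$ with $\delta+1$ in place of
$\delta$. Moreover, \eqref{plus} holds, and
\begin{equation}\label{pplus}
p(1^-)=\begin{cases}1-\dfrac\delta2+\dfrac{(c-a)(c-b)}{\delta-1}&(\delta>1),\\[6pt]
-\infty&(\delta\le1,\ a<c<b).\end{cases}
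\end{equation}
\end{lem}

\begin{proof}
The assertion on $F$ is classical. For $\delta>0$ the constant is
$\Gamma(c)\Gamma(\delta)/[\Gamma(a)\Gamma(b)]$. The assertions on $F'$ and $f'$
follow from $F'=\frac{ab}c\Gauss(a+1,b+1;c+1;z)$.

Let $z\to1$ on the unit circle in \eqref{circle}. If $\delta>0$, then
$(1-z)P\to\delta$, so the limit is
$\frac12(5-a-b-c)+(c-c_*)/\delta=Q/(2\delta)$. If $c\le c_*$, then
$\delta\ge ab-1>-1$. For $c=c_*$ we have $L(z)/(1-z)=-m$ and $P\to\infty$, so the
limit is $\frac12(5-a-b-c_*)=\frac12(2-a)(2-b)$. For $c<c_*$ and $\delta\le0$, the
function $1/[(1-z)P]$ is asymptotic to a positive multiple of $(1-z)^\delta$ or of
$\log\frac1{1-z}$. As $L(1)<0$, the limit is $-\infty$.

By \eqref{euler}, $\Re P=1-\delta/2+\Re(zG'/G)$ on the circle, and $G(1)>0$ for
$\delta>0$. Also
$$
G'(z)=\frac{(c-a)(c-b)}c\,\Gauss(c-a+1,c-b+1;c+1;z).
$$
For $\delta>1$, Gauss's sum gives $G'(1)/G(1)=(c-a)(c-b)/(\delta-1)$. For
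$\delta\le1$ and $a<c<b$, the last hypergeometric function has positive
parameters, and it grows like $(1-z)^{\delta-1}$ or $\log\frac1{1-z}$. The factor
in front of it is negative. This proves \eqref{pplus}.
\end{proof}

Put
$$
K=\frac{\Gamma(c)^2}{\Gamma(a)\Gamma(b)\Gamma(c-a)\Gamma(c-b)} .
$$

\begin{lem}\label{lem:wr}
For $x>1$, the boundary values at $x+i0$ satisfy
$$
\Im\big(F'\overline F\big)=\frac{\pi K}{x^c(x-1)^{\delta+1}},\qquad
\Im\big(f''\overline{f'}\big)=\frac{\pi K\,L(x)}{x^c(x-1)^{\delta+2}} .
$$
If $K\ne0$, then neither $F$ nor $f'$ vanishes on the edges of the cut.
\end{lem}

\begin{proof}
The functions $F(x+i0)$ and $\overline{F(x+i0)}$ solve the hypergeometric
equation. By Abel's formula, $\Im(F'\overline F)$ is a constant multiple of
$x^{-c}(x-1)^{-\delta-1}$. For non-integer $\delta$ the connection formula reads
$F=Bu_1+A(1-z)^{-\delta}u_2$. Here $u_1,u_2$ are analytic at $1$, real on the real
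axis and equal to $1$ at $z=1$, and
$$
A=\frac{\Gamma(c)\Gamma(\delta)}{\Gamma(a)\Gamma(b)},\qquad
B=\frac{\Gamma(c)\Gamma(-\delta)}{\Gamma(c-a)\Gamma(c-b)} .
$$
On the upper edge $(1-z)^{-\delta}=e^{i\pi\delta}(x-1)^{-\delta}$. Letting
$x\to1$, we find that the constant is $-\delta AB\sin\pi\delta=\pi K$. Integer
$\delta$ follow by continuity.

By \eqref{fpp}, the pair $(f',f'')$ arises from $(F,F')$ through a real matrix of
determinant $L(x)/(x-1)$. This gives the second formula. The last assertion
follows from $\Im(f'\overline F)=x\Im(F'\overline F)\ne0$.
\end{proof}

The next lemma is a special case of Runckel's theorem \cite{Run}; see also
\cite[(15.13.1)]{DLMF}. When $\delta>0$, that theorem is applied to the function
$G$ of \eqref{euler}.

\begin{lem}\label{lem:run}
Let $K\ne0$. The number of zeros of $F$ in $\Lambda$ is $0$ if $b<c$, and is
$\lfloor b-c\rfloor+\frac12(1+\operatorname{sgn}K)$ if $c<b$.
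\end{lem}

\begin{lem}\label{lem:rep}
Let $K\ne0$, and let $u$ be $F$ or $f'$. Then $u$ has finitely many zeros
$1/t_1,\dots,1/t_N$ in $\Lambda$, each of them negative or non-real. Put
$u_0(z)=u(z)/\prod(1-t_jz)$ and
$$
\xi_u(t)=\frac1\pi\arg u_0(1/t+i0)\qquad(0<t<1),
$$
where $\arg u_0(0)=0$. There is a finite real measure $\nu_u$ on $(0,1]$ with
$\nu_u([t,1])=\xi_u(t)$, and
\begin{equation}\label{rep}
\frac{zu'(z)}{u(z)}+\sum_{j=1}^N\frac{t_jz}{1-t_jz}
=\int_0^1\frac{z\,\xi_u(t)}{(1-tz)^2}\,dt=\int\frac{tz}{1-tz}\,d\nu_u(t).
\end{equation}
The masses of $\nu_F$ and $\nu_{f'}$ at $t=1$ are $\max\{\delta,0\}$ and
$\max\{\delta+1,0\}$. On $(0,1)$ we have
\begin{equation}\label{dens}
\begin{split}
d\nu_F&=K\,\frac{t^{a+b-1}(1-t)^{-\delta-1}}{|F(1/t+i0)|^2}\,dt,\\
d\nu_{f'}&=K\,[(c-2)t+m]\,\frac{t^{a+b-1}(1-t)^{-\delta-2}}{|f'(1/t+i0)|^2}\,dt .
\end{split}
\end{equation}
Finally, for $u=F$ we have $\nu_F((0,1])=a+N$.
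\end{lem}

\begin{proof}
Near $\infty$, the function $u$ is a finite sum of terms
$(-z)^{-\alpha}\log^k(-z)$, with $\alpha$ real, multiplied by convergent power
series in $1/z$. So $u$ is asymptotic to a non-zero multiple of one such term. For
$u=F$ this term has $\alpha=a$, because $1/\Gamma(c-a)\ne0$. Together with
Lemmas~\ref{lem:one} and \ref{lem:wr}, this shows that the zeros are finite in
number. None lies in $[0,1)$, as the Taylor coefficients of $u$ are positive.

The same asymptotics show that $\arg u_0$ is bounded in $\Lambda$, and that
$\log u_0$ grows at most logarithmically at $1$ and $\infty$. Cauchy's formula for
$z^{-1}\log u_0(z)$ on a keyhole contour therefore gives
\begin{equation}\label{logrep}
\log u_0(z)=\frac z\pi\int_1^\infty\frac{\arg u_0(x+i0)}{x(x-z)}\,dx
=\int_0^1\frac{z\,\xi_u(t)}{1-tz}\,dt .
\end{equation}
The polynomial $\prod(1-t_jz)$ is positive on $[0,\infty)$. Hence
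$-\xi_u'(t)=(\pi t^2)^{-1}\Im(u'/u)(1/t+i0)$, and Lemma~\ref{lem:wr} turns this
into the densities \eqref{dens}. In particular the bounded function $\xi_u$ has at
most two intervals of monotonicity, so $\nu_u$ exists. Its mass at $1$ is
$\xi_u(1^-)$, which is read off from Lemma~\ref{lem:one}.

Differentiating \eqref{logrep} and applying Fubini's theorem, we get \eqref{rep}.
Letting $z\to-\infty$ in \eqref{rep} with $u=F$ gives
$zF'/F\to N-\nu_F((0,1])$. By the asymptotics of $F$, this limit is $-a$.
\end{proof}

We now pass to the unit circle. For $z=e^{i\theta}$, $x=\cos\theta$ and real $t$,
\begin{equation}\label{kernel}
\Re\frac{tz}{1-tz}=k(t,x):=\frac{t(x-t)}{1+t^2-2tx},\qquad
\frac{\partial k}{\partial x}=\frac{t(1-t^2)}{(1+t^2-2tx)^2}.
\end{equation}

\begin{lem}\label{lem:shape}
Let $\nu$ be a finite real measure on $[-\rho,1]$, where $0\le\rho<1$, and let
$\nu(\{1\})\ge0$. Put
$$
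R(z)=1+\int\frac{tz}{1-tz}\,d\nu(t),\qquad r(\cos\theta)=\Re R(e^{i\theta}),
$$
and $d\omega=t(1-t^2)\,d\nu$. Then $\inf_\D\Re R=\inf_{[-1,1)}r$. This equality
persists if a function analytic on $\overline\D$ with real coefficients is added
to $R$. Moreover, for $|t_0|<1$ the following hold.
\begin{enumerate}
\item[(a)] If $\omega\ge0$, the infimum is $R(-1)$. If $\omega\le0$, it is
$r(1^-)$.
\item[(b)] If $(t-t_0)\,d\omega\le0$, the infimum is $\min\{R(-1),r(1^-)\}$.
\item[(c)] If $(t-t_0)\,d\omega$ is a non-zero positive measure, then
$(1+t_0^2-2t_0x)^2r'(x)$ has a positive derivative on $(-1,1)$. In particular $r$
has at most one critical point in $(-1,1)$. At such a point $r''>0$, and $r$
attains its infimum there.
\end{enumerate}
\end{lem}

\begin{proof}
For $|t|<1$, the function $\Re[tz/(1-tz)]$ is the Poisson integral of its boundary
values, whose $L^1$ norms are bounded uniformly in $t$. By Fubini's theorem,
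$\Re R$ is the Poisson integral of $r(\cos\theta)$ plus the non-negative term
$\frac12\nu(\{1\})(1-|z|^2)/|1-z|^2$. Also $R$ is continuous on
$\overline\D\setminus\{1\}$. This proves the first two assertions.

By \eqref{kernel}, $r'(x)=\int(1+t^2-2tx)^{-2}d\omega(t)$, which gives (a). Next,
$$
\frac{\partial}{\partial x}\,\frac{1+t_0^2-2t_0x}{1+t^2-2tx}
=\frac{2(t-t_0)(1-tt_0)}{(1+t^2-2tx)^2}
$$
has the sign of $t-t_0$. Hence $(1+t_0^2-2t_0x)^2r'(x)$ is non-increasing in case
(b), so that $r'$ can change sign only from $+$ to $-$. In case (c) the same
function has a positive derivative.
\end{proof}

The last two lemmas concern the dependence on $c$.

\begin{lem}\label{lem:real}
Fix $a,b$, and let $y$ be $f'$ or $(zf')'$. There is a number $\gamma>0$ such that
$y\ge0$ on $[-1,0]$ if and only if $c\ge\gamma$, and $y>0$ on $[-1,0]$ if and only
if $c>\gamma$.
\end{lem}

\begin{proof}
Write $y=y_c$. Comparison of Taylor coefficients gives, for $c'>c$,
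$$
y_{c'}(z)=\frac{\Gamma(c')}{\Gamma(c)\Gamma(c'-c)}
\int_0^1t^{c-1}(1-t)^{c'-c-1}y_c(tz)\,dt .
$$
So $y_c\ge0$ on $[-1,0]$ implies $y_{c'}>0$ there. The first condition is closed
in $c$ and the second is open. As $c\to\infty$, dominated convergence in the
Taylor series shows that $y_c\to1$ uniformly on $\overline\D$. As $c\to0$,
$c(y_c-1)$ converges in $\D$ to a function which vanishes at $0$ and has a
positive derivative there. Hence $y_c$ takes negative values on $(-1,0)$ for small
$c$. The lemma follows.
\end{proof}

We denote the Hadamard product by $*$. Ruscheweyh and Sheil-Small \cite{RSh} (see
also \cite[Ch.~8]{Dur}) proved that if $\varphi$ is convex, $g$ is starlike and
$\Re H>0$ in $\D$, then $\Re[(\varphi*(gH))/(\varphi*g)]>0$ in $\D$. Taking
$g=zf'$ and $H=\Psi-\kappa(f)$, we obtain the following.

\begin{lem}\label{lem:conv}
If $f$ and $\varphi(z)=z+\cdots$ are convex, then $\kappa(\varphi*f)\ge\kappa(f)$.
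\end{lem}

\section{Proofs of the main results}

We first locate the zeros of $f'$.

\begin{prop}\label{prop:psi}
Assume \eqref{H}. Then $K>0$, and $f'$ has at most one zero $-1/\rho$ in
$\Lambda$, which is simple and negative. Put $\rho=0$ if there is none. With
$\xi=\xi_{f'}$ we have $\xi>0$ and
\begin{equation}\label{psirep}
\Psi(z)=1+\frac{\rho z}{1+\rho z}+\int_0^1\frac{z\,\xi(t)}{(1-tz)^2}\,dt .
\end{equation}
If $\rho<1$, then $\Psi$ is strictly increasing on $[-1,0]$. If $a\le1$ and $b<c$,
then $\rho=0$ and $\Psi(-1)>0$.
\end{prop}

\begin{proof}
The numbers $c-a$ and $c-b$ are both positive or both in $(-1,0)$, so $K>0$. By
Lemma~\ref{lem:run}, $F$ has no zeros in $\Lambda$ if $b<c$. Otherwise it has
exactly one zero $-1/\rho_1$, which must be negative. Put $\rho_1=0$ in the first
case. Lemma~\ref{lem:rep} gives
$$
P(z)=1+\frac{\rho_1z}{1+\rho_1z}+\int\frac{tz}{1-tz}\,d\nu_F(t),\qquad
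\nu_F\ge0,\quad P(-\infty)=1-a .
$$
Thus $\Im P>0$ in the upper half-plane, and $P'>0$ on $(-\infty,1)$ away from the
pole. The zeros of $f'=FP$ are those of $P$. If $b<c$, then $P$ has no zero for
$a\le1$ and one simple negative zero for $a>1$. If $c<a\le b\le1$, then
$P>1-a\ge0$ to the left of the pole, and $P$ has one simple zero between the pole
and $0$. This proves the claim about the zeros, and \eqref{psirep} is \eqref{rep}.

The factors $1+\rho z$ and $1+\rho_1z$ are positive on $[0,\infty)$. Therefore
$$
\xi(t)=\xi_F(t)+\frac1\pi\arg P(1/t+i0).
$$
The last argument lies in $(0,\pi)$ by Lemma~\ref{lem:wr}, and $\xi_F\ge0$. Hence
$\xi>0$. Since $z/(1-tz)^2$ is increasing on $[-1,0]$, so is $\Psi$ when $\rho<1$.
If $a\le1$ and $b<c$, then $\xi_F\le a$, so $\xi<2$. Consequently
$\Psi(-1)>1-2\int_0^1(1+t)^{-2}dt=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
The hypothesis on $f'$ says that $\rho<1$. We apply Lemma~\ref{lem:shape} to
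$R=\Psi$. The measure $\nu$ is $\nu_{f'}$ minus a unit mass at $-\rho$ (omitted if
$\rho=0$). Then $\omega\ge0$ on $(-1,0]$. By \eqref{dens}, on $(0,1)$ the measure
$\omega$ has the sign of the linear function $(c-2)t+m$. Its values at $t=0$ and
$t=1$ are $m$ and $c-c_*$.

In case (i) we have $\omega\ge0$. In case (ii), Lemma~\ref{lem:shape}(b) applies
with $t_0=m/(2-c)\in[0,1)$. If $m<0$, then $a<1<b<c$ and $\rho=0$. So $\omega\le0$
in case (iii). This proves (i)--(iii).

In case (iv), Lemma~\ref{lem:shape}(c) applies with $t_0=-m/(c-2)\in(0,1)$. It
remains to prove that
\begin{equation}\label{incr}
\psi'(x)>0\quad\text{for $x$ close to $1$}.
\end{equation}
By bounded convergence on $(0,t_0)$ and monotone convergence on $(t_0,1)$,
$$
\lim_{x\to1^-}\psi'(x)=\int_{(0,1)}w\,d\nu_{f'},\qquad w(t)=\frac{t(1+t)}{(1-t)^3}.
$$
If $\delta\le-1$, then $\nu_{f'}$ has no mass at $1$, and the integral equals
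$\int_0^1w'(t)\xi(t)\,dt\in(0,+\infty]$. If $\delta>-1$, then Lemma~\ref{lem:one}
and \eqref{dens} show that the density of $\nu_{f'}$ is asymptotic to a positive
multiple of $(1-t)^\delta$. Since $\delta<a<1$, the integral is $+\infty$. Thus
\eqref{incr} holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
If $f$ is convex, then \eqref{C} holds by \eqref{plus}. Also $\delta\le1$, by
Lemma~\ref{lem:one} and the bound $f(r)\le r/(1-r)$ for convex functions. We shall
use the identity
\begin{equation}\label{Qid}
Q=2(c-a)(c-b)-(1-\delta)(2-\delta).
\end{equation}

\smallskip\noindent
\textbf{Case (I).} Here $m\ge0$. Let $\gamma$ be the number given by
Lemma~\ref{lem:real} for $y=(zf')'=f'\Psi$. Clearly $c\ge\gamma$ is necessary for
convexity. If $c\ge\gamma$, then $xf'(x)=-\int_x^0y<0$ for $-1\le x<0$. Hence
\begin{equation}\label{realok}
f'>0\ \text{on }[-1,0]\quad\text{and}\quad\Psi(-1)\ge0\qquad(c\ge\gamma).
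\end{equation}

To locate $\gamma$, note that $c=b$ and $c=a$ give $f=z(1-z)^{-s}$ with $s=a$ and
$s=b$ respectively. For this function,
$$
y(z)=\frac{1+(3s-2)z+(s-1)^2z^2}{(1-z)^{s+2}} .
$$
If $s<1$, then $y>0$ on $[-1,0]$. If $s=1$, then $y\ge0$ there and $y(-1)=0$. If
$s>1$, then $y$ is negative at $-1$ (for $s\le2$) or at $-1/(s-1)$ (for $s>2$).
Therefore
\begin{equation}\label{where}
\gamma>b\ \text{ if }a>1,\qquad\gamma<a\ \text{ if }b<1,\qquad
\gamma=ab\ \text{ if }m=0 .
\end{equation}

For $c=\gamma$, the function $y$ is non-negative on $[-1,0]$ and has a zero there.
If $m=0$, this zero is $-1$, as we just saw. If $m>0$, then \eqref{H} holds by
\eqref{where}. So $\Psi$ is strictly increasing on $[-1,0]$ by
Proposition~\ref{prop:psi}, and the zero is again $-1$. Since
$y(-1)=f'(-1)-f''(-1)$ is positive for $c>\gamma$, the number $\gamma$ is the
largest root $\gamma(a,b)$ of the statement.

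Now assume $c\ge\gamma$ and \eqref{C}. Suppose first that \eqref{H} holds. If
$c\ge c_*$, then $\kappa(f)\ge0$ by Theorem~\ref{thm:order}(i) and \eqref{realok}.
If $c<c_*$, then \eqref{C} forces $\delta>0$ and $Q\ge0$. So $\kappa(f)\ge0$ by
Theorem~\ref{thm:order}(ii).

Suppose next that \eqref{H} fails. If $a\ge1$, then $\gamma\le c\le b$, and
\eqref{where} forces $a=1$ and $c=b$. If $b\le1$, then $a\le c\le b$ and
$0<\delta\le b\le1$. In this case $Q\ge0$ and \eqref{Qid} force $\delta=1$, that
is, $b=1$ and $c=a$. In both cases $f=z/(1-z)$, which is convex.

\smallskip
For the remaining cases let $a<1<b$. Fix $a,b$, and write $f_c$, $\psi_c$ and
$\kappa(c)=\kappa(f_c)$. We make two observations.

First, convexity implies $c>b$. Indeed, suppose that $f_c$ is convex and $c\le b$.
Then $0<\delta\le1$, so $c\ge a+b-1>a$. By \eqref{Qid}, $Q\ge0$ then requires
$c=b$ and $\delta=1$. But $c=b$ gives $\delta=a<1$.

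Second,
\begin{equation}\label{mono}
\text{if $f_c$ is convex and $2\le c<c'$, then $\kappa(c')\ge\kappa(c)\ge0$.}
\end{equation}
Indeed, $f_{c'}=\varphi*f_c$ with $\varphi(z)=z\,\Gauss(1,c;c';z)$. The function
$\varphi$ is convex by Theorem~\ref{thm:order}(i) and Proposition~\ref{prop:psi},
so Lemma~\ref{lem:conv} applies.

\smallskip\noindent
\textbf{Case (II).} We claim that the necessary conditions $c>b$ and \eqref{C} are
sufficient. If $c\le c_*$, then $\kappa(c)=\psi_c(1^-)$ by
Theorem~\ref{thm:order}(iii). Condition \eqref{C} says that either $\delta>0$ and
$Q\ge0$, or $\delta\le0$ and $c=c_*$. In both cases $\psi_c(1^-)\ge0$ by
\eqref{plus}. Since $c_*>2\ge b$, we also have
$\kappa(c_*)=\frac12(2-a)(2-b)\ge0$. So $f_c$ is convex for all $c>c_*$ by
\eqref{mono}. This proves the claim.

As a function of $c$, $Q$ is a monic quadratic. It is negative at $c=b$ and equals
$2(ab-1)$ at $c=a+b$. Its larger root is
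$$
c_+=\tfrac32+\sqrt{(a-\tfrac32)^2+(b-\tfrac32)^2-\tfrac14}.
$$
If $ab\le1$, then $c_+$ and $c_*$ are at least $a+b$, and the two conditions
amount to $c\ge c_*$. If $ab>1$, then $c_+$ and $c_*$ are less than $a+b$, and the
conditions amount to $c\ge c_+$.

\smallskip\noindent
\textbf{Case (III).} The set of $c$ for which $f_c$ is convex is closed in
$(0,\infty)$ and contained in $(b,\infty)$. It contains all large $c$, because
$f_c'\to1$ and $(zf_c')'\to1$ uniformly on $\overline\D$. By \eqref{mono} it is a
half-line $[\gamma,\infty)$, on which $\kappa$ is non-decreasing. If $c_*>b$, then
$\kappa(c_*)=\frac12(2-a)(2-b)<0$. Hence $\gamma>\max\{b,c_*\}$ in any case.

For $c>\max\{b,c_*\}$ we are in case (iv) of Theorem~\ref{thm:order}. The function
$\psi_c(x)$ is jointly continuous for $-1\le x<1$ and jointly real-analytic for
$-1<x<1$. By \eqref{incr} we can choose $x_1\in(-1,1)$ with
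$\psi_\gamma'(x_1)>0$. For $c$ near $\gamma$ we still have $\psi_c'(x_1)>0$. Then
$\psi_c$ increases on $[x_1,1)$ by Lemma~\ref{lem:shape}(c), and so
$\kappa(c)=\min_{[-1,x_1]}\psi_c$. Thus $\kappa$ is continuous at $\gamma$. As it
is negative to the left of $\gamma$, we get $\kappa(\gamma)=0$.

Since $\Psi(-1)>0$, the minimum of $\psi_\gamma$ is attained at its critical point
$x_*=\cos\theta_*$. Because
$$
\Im[e^{i\theta}\Psi'(e^{i\theta})]=\sin\theta\;\psi'(\cos\theta),
$$
the pair $(\gamma,\theta_*)$ solves \eqref{tangent}. Moreover
$\psi_\gamma''(x_*)>0$. By the implicit function theorem the critical point
persists for $c$ near $\gamma$ and depends analytically on $c$. Hence $\kappa$ is
real-analytic near $\gamma$.

Let $(c,\theta)$ be any solution of \eqref{tangent} in the stated range. Then
$\cos\theta$ is the unique critical point of $\psi_c$, and $\kappa(c)=0$. So
$c\ge\gamma$. If $c>\gamma$, then $\kappa$ vanishes on $[\gamma,c]$ by
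monotonicity. By analyticity it then vanishes slightly to the left of $\gamma$ as
well, which is impossible. Hence $(c,\theta)=(\gamma,\theta_*)$.
\end{proof}

\begin{rem}\label{rem:ex}
(1) Let $a>1$, $ab=2$ and $c=5-a-b$. Then $c>b$ and $c=2+m>c_*$. Also
$P(-1)\ge1-a/2>0$ by Lemma~\ref{lem:rep}, so $f'>0$ on $[-1,0]$. Both terms in
\eqref{minus} vanish, and therefore $\kappa(f)=\Psi(-1)=0$. Lemma~\ref{lem:real}
now gives $\gamma(a,b)=5-a-b$, and Theorem~\ref{thm:order}(i) shows that $f$ is
convex exactly for $c\ge5-a-b$.

(2) Let $a=b=1+\varepsilon$ and $c=1+2\varepsilon+\lambda\varepsilon^2$, where
$\varepsilon\ne0$ is small and of either sign. Then \eqref{H} holds and
$\delta=1-\lambda\varepsilon^2$. Near $[-1,0]$ we have
$G=1+\varepsilon^2\operatorname{Li}_2+O(\varepsilon^3)$. Hence
$P(-1)=\frac12+(\frac\lambda2-\log2)\varepsilon^2+O(\varepsilon^3)$, and
$$
\Psi(-1)=\big(\tfrac32\lambda-1-2\log2\big)\varepsilon^2+O(\varepsilon^3),\qquad
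Q=(2-\lambda)\varepsilon^2+O(\varepsilon^3).
$$
For $\lambda=7/4$ both are positive, so $f$ is convex by
Theorem~\ref{thm:order}(ii). For the same $a,b$, condition \eqref{C} fails at
$c=3/2$, while $f$ is convex for large $c$. So the admissible $c$ do not form an
interval. For $\varepsilon<0$ the example has $c<a$.

(3) In case (III), take $c$ slightly less than $\gamma(a,b)$. Then $\psi$ is
positive near both ends of $[-1,1)$, although $f$ is not convex. An interior point
of the half circle is therefore unavoidable in the criterion.
\end{rem}

\begin{proof}[Proof of Theorems~\ref{thm:star} and \ref{thm:univ}]
If $f$ is univalent, then $f'\ge0$ on $[-1,0]$. Also $\delta\le2$, by
Lemma~\ref{lem:one} and the growth theorem $f(r)\le r/(1-r)^2$.

\smallskip\noindent
\textbf{Case (I): $c\le a$ or $c\ge b$.} It suffices to show that these two
conditions imply starlikeness. If $c=a$ or $c=b$, then $f=z(1-z)^{-\delta}$, which
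is starlike. In general the conditions give $F>0$ on $[-1,0]$ and $P(-1)\ge0$. If
$c>b$, then $\sigma(f)=P(-1)\ge0$ by Theorem~\ref{thmA}.

Let $c<a$. From $\delta\le2$ we get $a<c+1$ and $b<c+2$. The function $F$ has
exactly one zero $-1/\rho$ in $\Lambda$. This follows from Lemma~\ref{lem:run} if
$b\ne c+1$. If $b=c+1$, then $F=(1+\rho z)(1-z)^{-\delta}$ with $\rho=a/c-1$.
Since $F>0$ on $[-1,1)$, we have $0<\rho<1$.

We apply Lemma~\ref{lem:shape} to $R=P$. The zero contributes a positive mass to
$\omega$ at $-\rho$. On $(0,1)$ the measure $\omega$ has the sign of $K$. If
$b\le c+1$, then $K\ge0$ and $\sigma(f)=P(-1)\ge0$. If $b>c+1$, then $K<0$, and
part (b) of the lemma with $t_0=0$ gives $\sigma(f)=\min\{P(-1),p(1^-)\}$. Here
$1<\delta\le2$ and $(c-a)(c-b)>0$, so $p(1^-)>0$ by \eqref{pplus}. Thus $f$ is
starlike.

\smallskip\noindent
\textbf{Case (II): $a<c<b\le c+1$.} We claim that
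\begin{equation}\label{Frep}
\log F(z)=\int_0^1\frac{z\,\xi(t)}{1-tz}\,dt,\qquad
\text{$\xi$ non-decreasing},\quad a\le\xi\le\delta .
\end{equation}
If $b<c+1$, then $K<0$ and $F$ has no zeros in $\Lambda$, so this follows from
Lemma~\ref{lem:rep} and \eqref{logrep}. If $b=c+1$, then
$F=(1-sz)(1-z)^{-a-1}$ with $s=1-a/c\in(0,1)$. We then take $\xi=a$ on $(0,s)$ and
$\xi=a+1=\delta$ on $(s,1)$.

By \eqref{Frep}, Lemma~\ref{lem:shape}(a) applies to $P$ with $\omega\le0$. Hence
$\sigma(f)=p(1^-)$, and \eqref{pplus} gives the starlikeness criterion.

Now let $\delta\le2$, and let $z=re^{i\theta}$ with $0<r<1$ and $0<\theta<\pi$.
By \eqref{Frep},
$$
\theta<\arg f(z)\le\theta-2\arg(1-z)<\pi
$$
and
$$
\frac{\partial}{\partial\theta}\log|f(z)|=-\Im P(z)
=-\int_0^1\frac{(1-t^2r^2)\Im z}{|1-tz|^4}\,\xi(t)\,dt<0 .
$$
Thus $f$ maps the upper half of the circle $|z|=r$ injectively into the upper
half-plane; in the terminology of Jenkins \cite{Jen}, it is circularly symmetric.
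By reflection, $f$ is injective on the whole circle, and hence inside it. So $f$
is univalent in $\D$. This completes the proof of Theorem~\ref{thm:univ}.

\smallskip\noindent
\textbf{Case (III): $a<c<b-1$.} Put $\beta=b-c>1$, so that $\delta=a+\beta>1$. If
$f$ is starlike, then $\delta\le2$, and \eqref{pplus} gives
$$
c-a<2(c-a)\beta\le(\delta-1)(2-\delta)\le2-\delta=2-b+(c-a).
$$
Hence $b<2$. From now on let $b<2$. Then $1<\beta<\delta<2$ and $K>0$, and $F$ has
two zeros in $\Lambda$ by Lemma~\ref{lem:run}.

Euler's integral gives $G(z)=\int_0^1(1-tz)^\beta d\mu(t)$, where $\mu$ is the
beta distribution with parameters $c-a$ and $a$. So $G>0$ on $(-\infty,1)$, and
$\Im G(z)<0$ if $|z|\le1$ and $\Im z>0$. The zeros of $F$ are therefore $1/t_1$
and $1/\bar t_1$, with $t_1$ non-real and $|t_1|<1$. The same integral shows that
$0<-G'(-1)/G(-1)<\beta/2$. With $\ell=1-a/2$, this and \eqref{pplus} give
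\begin{equation}\label{ends}
0<1-\delta/2<p(-1)<\ell,\qquad p(1^-)<\ell .
\end{equation}
By \eqref{rep} and \eqref{kernel},
$$
p(x)=1+\int k(t,x)\,d\nu_F(t)-k(t_1,x)-k(\bar t_1,x),\qquad\nu_F\ge0 .
$$
This formula extends $p$ analytically to $(-\infty,1)$. Since
$\nu_F((0,1])=a+2$ and $k\to-1/2$ as $x\to-\infty$, we have $p(-\infty)=\ell$.

The quadratic polynomial $q(x)=|1+t_1^2-2t_1x|^2$ is positive on the real line.
The product $q(x)[k(t_1,x)+k(\bar t_1,x)]$ is a polynomial of degree at most $2$,
and $k(1,x)=-1/2$. For $0<t<1$ and $\tau=(t+1/t)/2$,
$$
k(t,x)=-\frac12+\frac{1-t^2}{4t(\tau-x)},\qquad
\frac{\partial^3}{\partial x^3}\big[q(x)k(t,x)\big]
=\frac{3(1-t^2)q(\tau)}{2t(\tau-x)^4}>0 .
$$
Hence, for every $\lambda<\ell$, the function $\Phi=q\cdot(p-\lambda)$ satisfies
$\Phi'''>0$ on $(-\infty,1)$ and is positive near $-\infty$. It follows that
$\Phi$ has at most two zeros, counted with multiplicity. Indeed, if
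$x_1\le x_2\le x_3$ were zeros, the interpolation formula would give
$\Phi(x)=\frac16\Phi'''(\eta)\prod(x-x_j)<0$ for every $x<x_1$, with some
$\eta=\eta(x)$.

We deduce that $p<\ell$ on $[-1,1)$. Otherwise, by \eqref{ends}, a value $\lambda$
slightly below $\ell$ would be taken once in $(-\infty,-1)$ and twice in $(-1,1)$.
Now let $x_*\in(-1,1)$ be a critical point of $p$, and take $\lambda=p(x_*)$. Then
$x_*$ is a zero of $\Phi$ of order exactly two, and there is no other zero. So
$p>p(x_*)$ at all other points. Thus there is at most one critical point, and if
it exists, then $\sigma(f)=p(x_*)$ by Lemma~\ref{lem:shape}.

Finally, by Lemma~\ref{lem:one} and \eqref{dens}, the density of $\nu_F$ is
asymptotic to a positive multiple of $(1-t)^{\delta-1}$ as $t\to1$. Since
$\delta<2$, \eqref{kernel} and monotone convergence give $p'(x)\to+\infty$ as
$x\to1^-$. So if there is no critical point, $p$ is increasing on $[-1,1)$, and
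$\sigma(f)=p(-1)>0$.
\end{proof}

\end{document}
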